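\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[left=20mm,top=35mm,bottom=30mm,right=20mm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theoremintro}{Theorem}
\numberwithin{definition}{section}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}

\title{A short proof of the classification of countable ultrahomogeneous graphs\\ on two imprimitive color classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
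\noindent
Brenner and Heinrich determined the countable ultrahomogeneous $2$-vertex-colored graphs whose color classes are disjoint unions of cliques, and they characterized the piecewise ultrahomogeneous graphs among them. We give a short proof of both results. It replaces the analysis of minimally omitted subgraphs by a direct description of the neighborhoods that a single vertex can have. The only external result that it uses is Fra\"iss\'e's theorem.
\end{abstract}

\section{Introduction}

A relational structure is ultrahomogeneous if all isomorphisms between its finite substructures are restrictions of automorphisms. Macpherson's survey~\cite{MAC11} describes the role of these structures in model theory and combinatorics. For graphs without colors, the finite examples were determined by Gardiner~\cite{GAR76} and by Golfand and Klin~\cite{GOL78}, and the countably infinite ones by Lachlan and Woodrow~\cite{LAC80}.
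\medskip

The corresponding problem for vertex-colored graphs goes back to Cherlin~\cite{CHE98}. Heinrich, Schneider and Schweitzer~\cite{HEI20} solved it for finite graphs. Infinite graphs with independent color classes were treated by Goldstern, Grossberg and Kojman~\cite{GOL96} for two colors, and more generally by Jenkinson, Truss and Seidel~\cite{JEN12} and by Lockett and Truss~\cite{LOC14}. Rose~\cite{ROS11} studied $2$-colored graphs in which a color class is a Rado graph or a Henson graph. Brenner and Heinrich~\cite{BRE23} settled the case in which both color classes are disjoint unions of cliques. Following them, we call a countably infinite ultrahomogeneous graph of this kind a \emph{CUH graph}. It is \emph{piecewise ultrahomogeneous} if the union of any maximal red clique and any maximal blue clique induces an ultrahomogeneous graph.
\medskip

In this paper, we give a new proof of the two main theorems of~\cite{BRE23}. The graphs that occur in them are defined in Sections~\ref{sec:preliminaries} and~\ref{sec:fraisse}.

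\begin{theoremintro}\label{theo:a}
Let $G \not\cong F_{2,2}$ be a CUH graph that is not a blow-up and has an edge inside a color class. Then $G$ is piecewise ultrahomogeneous if and only if it has an induced subgraph isomorphic to $D$ or $\widetilde{D}$ (see Figure~\ref{fig:graphs}). In this case it has both, unless both color classes are cliques.
\end{theoremintro}

\begin{theoremintro}\label{theo:b}
Let $G$ be a CUH graph that is not a blow-up. Up to interchanging the colors, exactly one of the following holds:
\begin{enumerate}[(i)]
\item Each color class of $G$ is a clique or an independent set.
\item The graph $G$ is isomorphic to $F_{2,2}$ or to $G_{m,n}$ for some $m,n \in \N \cup \{\aleph_0\}$ with $(m,n) \neq (1,1)$.
\item The graph $G$ is isomorphic to $F_{\aleph_0,1}^k$ for some $k \in \N_{\geq 2}$, to $F_{\aleph_0,2}^k$ for some $k \in \N$, or to one of $F_{2,1}$, $F_{\aleph_0,1}$, $F_{\aleph_0,2}$ and $F_{\aleph_0,\aleph_0}$.
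\end{enumerate}
All graphs in (ii) and (iii) exist. Those in (ii) are piecewise ultrahomogeneous, and those in (iii) are not.
\end{theoremintro}

Brenner and Heinrich reduce the problem by complementation to \emph{basic} graphs, which have at least two maximal cliques of each color, and for these graphs the statements above are theirs. We do not make this reduction. The small changes of wording needed for the other graphs are explained in Remark~\ref{rem:nonbasic}.
\medskip

The proof in~\cite{BRE23} is, to our knowledge, the only one in the literature. It studies the minimally omitted subgraphs in a sequence of some twenty auxiliary results, and it uses the classification of the ultrahomogeneous bipartite graphs. Our proof needs neither and rests on three short arguments. First, by comparing two blue vertices on two maximal red cliques, we show that a blue vertex divides such a clique into two singletons or into two infinite sets (Lemma~\ref{lemma:key}). Second, if $D$ or $\widetilde{D}$ occurs, then any two adjacent red vertices can be transposed while a given maximal blue clique stays in place, which forces $G$ to be generic (Lemma~\ref{lemma:generic}). Third, if neither occurs, then the cross edges satisfy a parity equation, which allows us to embed finite graphs vertex by vertex (Theorem~\ref{theo:even}).
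\medskip

The list of graphs, its notation and the case distinction by $D$ and $\widetilde{D}$ are due to Brenner and Heinrich. The first step in the proof of Lemma~\ref{lemma:generic} is also theirs~\cite[Remark~4.2]{BRE23}, as is the invariant partition in Lemma~\ref{lemma:pieces}~\cite[Lemma~5.6]{BRE23}. Moving a finite set into the neighborhood of a vertex and comparing intersections of neighborhoods are standard techniques from the bipartite case. They appear, for instance, in~\cite{HAM13} and in the proof of~\cite[Theorem~5.8]{BRE23}. The parity equation is the analog of the constraint that defines Cherlin's semigeneric digraph~\cite{CHE98}.
\medskip

Section~\ref{sec:preliminaries} fixes the notation, and Section~\ref{sec:fraisse} constructs the graphs. Section~\ref{sec:traces} describes the neighborhood of a vertex. The two cases of the classification occupy Sections~\ref{sec:odd} and~\ref{sec:even}. We deduce Theorems~\ref{theo:a} and~\ref{theo:b} in Section~\ref{sec:piecewise} and close with some remarks in Section~\ref{sec:conclusion}.

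\section{Preliminaries}\label{sec:preliminaries}

Graphs are simple, and $\N = \{1,2,\ldots\}$. We write $N(v)$ for the neighborhood of a vertex $v$ and $G[X]$ for the subgraph of $G$ induced by $X$.

\subparagraph{2-colored graphs.}
Every vertex is red or blue, and all isomorphisms and embeddings preserve colors, edges and non-edges. The color classes of $G$ are denoted by $R$ and $B$. An edge is \emph{red} or \emph{blue} if both of its ends have that color, and it is a \emph{cross edge} otherwise. Complementing the cross edges of $G$ yields the graph $\widetilde{G}$. For a red vertex $x$ and a blue vertex $b$, we let $e(x,b) \in \mathbb{F}_2$ be $1$ if they are adjacent and $0$ otherwise. Let $X$ be a set of vertices of one color, and let $v$ be a vertex of the other color. The \emph{trace} of $v$ on $X$ is $N(v) \cap X$, and $v$ \emph{splits} $X$ if this trace is neither $\emptyset$ nor $X$.
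\medskip

In all graphs that we consider, the color classes are disjoint unions of cliques. We call their connected components \emph{blocks}. The subgraph induced by a red block and a blue block is a \emph{piece}. A graph is \emph{even} if
\begin{equation}\label{eq:parity}
e(x,b) + e(x,c) + e(y,b) + e(y,c) = 0
\end{equation}
for every red edge $xy$ and every blue edge $bc$. Equivalently, any two adjacent blue vertices have equal or complementary traces on each red block. The graphs $D$ and $\widetilde{D}$ consist of a red edge and a blue edge that are joined by three cross edges and by one cross edge, respectively. Thus a graph is even precisely if it has no induced subgraph isomorphic to $D$ or $\widetilde{D}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=2.5pt}]
\node[v,red!65] (a) at (0,.9) {};
\node[v,red!65] (b) at (0,0) {};
\node[v,cyan] (c) at (1,.9) {};
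\node[v,cyan] (d) at (1,0) {};
\draw[very thick] (a)--(b)--(c)--(d)--(a)--(c);
\node at (.5,-.55) {$D$};
\node[v,red!65] (e) at (3,.9) {};
\node[v,red!65] (f) at (3,0) {};
\node[v,cyan] (g) at (4,.9) {};
\node[v,cyan] (h) at (4,0) {};
\draw[very thick] (e)--(f)--(h)--(g);
\node at (3.5,-.55) {$\widetilde{D}$};
\end{tikzpicture}
\caption{The two obstructions to evenness. In each graph, the red vertices are on the left.}\label{fig:graphs}
\end{figure}

\subparagraph{Clique-ultrahomogeneity.}
A \emph{partial isomorphism} of $G$ is an isomorphism between finite induced subgraphs of $G$. Let $G$ be a CUH graph, so that every partial isomorphism extends to an automorphism. The group $\Aut(G)$ permutes the blocks and is transitive on each color class. Hence all red blocks have the same size $\omega_R$. Their number is denoted by $\alpha_R$, and $\omega_B$ and $\alpha_B$ are defined likewise. The graph $G$ is a \emph{blow-up} if, for one of the colors, the blocks have at least two vertices and none of them is split by a vertex. This means that $G$ arises by substituting cliques for the vertices of an independent color class.

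We call $G$ \emph{proper} if it is not a blow-up and some color class is neither a clique nor an independent set. The second condition says that $\alpha_R,\omega_R \geq 2$ or $\alpha_B,\omega_B \geq 2$. Theorem~\ref{theo:b} amounts to a classification of the proper CUH graphs.

\section{Fra\"iss\'e limits}\label{sec:fraisse}

A finite graph is \emph{realized} in $G$ if it embeds into $G$, and it is \emph{omitted} otherwise. The realized graphs form the \emph{age} of $G$. An \emph{amalgamation class} is a nonempty class of finite $2$-colored graphs that is closed under isomorphisms and induced subgraphs and has the following property: any two members $A_1$ and $A_2$ with a common, possibly empty, induced subgraph $J$ have embeddings into a third member that agree on $J$.

\begin{theorem}[Fra\"iss\'e, see {\cite[Section~7.1]{HOD93}}]\label{theo:fraisse}
Every amalgamation class is the age of a countable ultrahomogeneous $2$-colored graph, called its Fra\"iss\'e limit. Two countable ultrahomogeneous $2$-colored graphs with the same age are isomorphic.
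\end{theorem}

Let $\mC$ be the class of finite $2$-colored graphs whose color classes are disjoint unions of cliques. We consider the following subclasses.
\begin{itemize}
\item For $m,n \in \N \cup \{\aleph_0\}$, the class $\mA_{m,n}$ consists of the graphs with at most $m$ red and at most $n$ blue blocks.
\item For $s \in \{2,\aleph_0\}$ and $t \in \{1,2,\aleph_0\}$ with $s \geq t$, the class $\mF_{s,t}$ consists of the even graphs whose red blocks have size at most $s$, whose blue blocks have size at most $t$, and which satisfy the following condition:
\begin{enumerate}
\item[(S)] If $s=2$, every blue vertex splits every red edge. If $t=2$, every red vertex splits every blue edge.
\end{enumerate}
\item For $t \in \{1,2\}$ and $k \in \N$, the class $\mF^k_{\aleph_0,t}$ consists of the graphs in $\mF_{\aleph_0,t}$ with at most $k$ red blocks.
\end{itemize}
For $t \leq 2$, evenness follows from the other conditions. Hence these are the classes defined in~\cite{BRE23}.

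\begin{lemma}\label{lemma:amalgamation}
Each of the classes $\mA_{m,n}$, $\mF_{s,t}$ and $\mF^k_{\aleph_0,t}$ is an amalgamation class.
\end{lemma}

\begin{proof}
By induction on the number of vertices outside $J$, it suffices to amalgamate graphs $A_1$ and $A_2$ that extend $J$ by single vertices $x$ and $y$, respectively.
\medskip

Suppose that $x$ and $y$ have the same color and a common neighbor $z \in V(J)$ of this color. If the class bounds the blocks of this color by $2$, then $x$ and $y$ have the same neighbors in $J$ by~(S), and we identify them. Otherwise we join them. This preserves evenness, because equation~\eqref{eq:parity} for $xy$ is the sum of the equations for $xz$ and $yz$. If $x$ and $y$ have the same color and there is no such $z$, we leave them non-adjacent. This can only violate a bound on the number of blocks, and only if $\{x\}$ and $\{y\}$ are blocks. In that case we join them instead, which is allowed since a class with such a bound puts no further restriction on the edges of this color.
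\medskip

Now let $x$ be red and $y$ be blue. We have to choose $e(x,y)$, and in $\mA_{m,n}$ any choice works. For the other classes, suppose first that $J$ contains a red neighbor $x'$ of $x$ and a blue neighbor $y'$ of $y$. Set
\[ e(x,y) \coloneqq e(x',y) + e(x,y') + e(x',y'). \]
Since $A_1$ and $A_2$ are even, this value does not depend on the choice of $x'$ and $y'$, so the resulting graph is even. Moreover, $y$ splits $xx'$ if $y'$ does, and $x$ splits $yy'$ if $x'$ does, so~(S) is preserved. If only $x'$ exists, we let $y$ split $xx'$. If only $y'$ exists, we let $x$ split $yy'$. If neither exists, any choice works.
\end{proof}

The Fra\"iss\'e limits of these classes are denoted by $G_{m,n}$, $F_{s,t}$ and $F^k_{\aleph_0,t}$. They are CUH graphs with pairwise distinct ages. None of them is a blow-up, since each class that allows an edge of some color also allows this edge to be split. All of them except $G_{1,1}$ and $F^1_{\aleph_0,1}$ are proper.

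\section{Neighborhoods in blocks}\label{sec:traces}

In this section, $G$ is a CUH graph. We determine the traces of the blue vertices on finite sets of red vertices. All statements remain true when the colors are interchanged.

\begin{lemma}\label{lemma:split}
Suppose that some blue vertex splits some red block.
\begin{enumerate}[(i)]
\item There are $p,q \in \N \cup \{\aleph_0\}$ such that every blue vertex has exactly $p$ neighbors and $q$ non-neighbors in every red block.
\item Let $X \subseteq R$ be finite. Call $S \subseteq X$ \emph{admissible} if each red block contains at most $p$ vertices of $S$ and at most $q$ vertices of $X \setminus S$. Then every admissible subset of $X$ is the trace on $X$ of a blue vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $b_0$ splits the red block $M_0$. Let $b$ be a blue vertex, let $M$ be a red block, and pick $x \in M$. There is $x_0 \in M_0$ with $e(x_0,b_0) = e(x,b)$. An automorphism that sends $(x_0,b_0)$ to $(x,b)$ maps $M_0$ onto $M$, which proves~(i).

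For~(ii), fix any $b \in B$. As $S$ is admissible, there is a permutation $\pi$ of a finite set $Y$ with $X \subseteq Y \subseteq R$ that keeps every vertex in its block, maps $S$ into $N(b)$ and maps $X \setminus S$ into $R \setminus N(b)$. It extends to some $\hat{\pi} \in \Aut(G)$, and $\hat{\pi}^{-1}(b)$ has trace $S$ on $X$.
\end{proof}

\begin{lemma}\label{lemma:key}
In the situation of Lemma~\ref{lemma:split}, assume $\alpha_R \geq 2$. Then $p=q=1$ or $p=q=\aleph_0$.
\end{lemma}

\begin{proof}
Suppose that $p$ is finite and $q \geq 2$. Fix $b \in B$ and distinct red blocks $M$ and $M'$. By Lemma~\ref{lemma:split}, there is $c \in B$ that has the same trace as $b$ on $M$ and whose trace on $M'$ arises from that of $b$ by exchanging one vertex. Since $q \geq 2$, the vertices $b$ and $c$ have common non-neighbors $x \in M$ and $x' \in M'$. An automorphism that fixes $b$ and $c$ and sends $x$ to $x'$ maps $M$ onto $M'$. This is impossible, because the traces of $b$ and $c$ agree on $M$ and differ on $M'$.

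Thus $q \geq 2$ implies $p = \aleph_0$. The same argument in the CUH graph $\widetilde{G}$ shows that $p \geq 2$ implies $q = \aleph_0$.
\end{proof}

For $p=q=\aleph_0$, every subset of $X$ is admissible. For $p=q=1$, a subset is admissible precisely if it contains exactly one end of each edge of $G[X]$.

\begin{lemma}\label{lemma:traces}
Let $G$ be proper. Then $R$ and $B$ are infinite, and $\omega_R,\omega_B \in \{1,2,\aleph_0\}$. If $\omega_R \geq 2$, then $p=q \in \{1,\aleph_0\}$, and every admissible subset of a finite set $X \subseteq R$ is the trace on $X$ of infinitely many blue vertices. The same holds with the colors interchanged.
\end{lemma}

\begin{proof}
The statement is symmetric, so we may assume $\alpha_R,\omega_R \geq 2$. As $G$ is not a blow-up, Lemmas~\ref{lemma:split} and~\ref{lemma:key} apply and give $p=q \in \{1,\aleph_0\}$.

Suppose that $R$ is finite. Then $p=q=1$, and every transversal of the red blocks is the trace on $R$ of a blue vertex. Since $B$ is infinite, some transversal occurs twice. Hence there are pairs of distinct blue vertices with exactly $0$, exactly $1$ and exactly $\alpha_R$ common red neighbors. But $\Aut(G)$ has at most two orbits on such pairs, so $R$ is infinite. Consequently, an admissible subset of $X$ has arbitrarily many admissible extensions to larger finite sets, and it is therefore the trace of infinitely many blue vertices. In particular, every red vertex has infinitely many blue neighbors and infinitely many blue non-neighbors.

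It remains to treat the blue blocks when $\omega_B \geq 2$. If $\alpha_B \geq 2$, we interchange the colors. If $\alpha_B = 1$, we have just seen that every red vertex splits the block $B$ into two infinite parts. So the conclusion of Lemma~\ref{lemma:key} holds for the blue blocks in this case too, and we finish as before.
\end{proof}

\section{\texorpdfstring{Graphs realizing $D$ or $\widetilde{D}$}{Graphs realizing D or Dtilde}}\label{sec:odd}

Throughout this section, $G$ is a proper CUH graph that is not even. Our goal is the following result.

\begin{theorem}\label{theo:odd}
The graph $G$ is isomorphic to $G_{\alpha_R,\alpha_B}$, and it is piecewise ultrahomogeneous.
\end{theorem}

\begin{lemma}\label{lemma:generic}
Let $C$ be a blue block and let $X \subseteq R$ be finite. Then every subset of $X$ is the trace on $X$ of infinitely many vertices of $C$. The same holds with the colors interchanged.
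\end{lemma}

\begin{proof}
Since $G$ is not even, there are a red edge $x_0y_0$ and adjacent blue vertices $b_0$ and $c_0$ such that $b_0$ splits $x_0y_0$ and $c_0$ does not. The vertex $c_0$ rules out $p=q=1$, so $p=q=\aleph_0$ by Lemma~\ref{lemma:traces}.

For every red edge $xy$, some $c \in C$ does not split $xy$. Indeed, if $b \in C$ splits $xy$, then some automorphism maps $\{x_0,y_0\}$ to $\{x,y\}$ and $b_0$ to $b$, and we let $c$ be the image of $c_0$. Now let $Y \subseteq R$ be a finite set containing $x$ and $y$. The transposition $(x\ y)$ of $Y$, together with $c \mapsto c$, is a partial isomorphism. Hence this transposition extends to an automorphism that maps $C$ onto itself.

The transpositions of adjacent vertices generate all permutations of $Y$ that keep every vertex in its block. In the proof of Lemma~\ref{lemma:split}(ii), we may therefore choose $b \in C$ and $\hat{\pi}$ with $\hat{\pi}(C) = C$. Thus every subset of $X$ is the trace of a vertex of $C$, and enlarging $X$ yields infinitely many such vertices. The last claim follows since our assumptions on $G$ are symmetric in the colors.
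\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:odd}]
The age of $G$ is contained in $\mA_{\alpha_R,\alpha_B}$. Conversely, let $H \in \mA_{\alpha_R,\alpha_B}$. Since $\omega_R = \aleph_0$, we can embed the red vertices of $H$ into $G$. Assign distinct blue blocks of $G$ to the blue blocks of $H$. By Lemma~\ref{lemma:generic}, we can map the blue vertices of $H$ to distinct vertices of the assigned blocks that have the required traces. So $H$ is realized in $G$, and $G \cong G_{\alpha_R,\alpha_B}$ by Theorem~\ref{theo:fraisse}.

Lemma~\ref{lemma:generic} also shows that a partial isomorphism of a piece can be extended, within that piece, to any further vertex. By the back-and-forth method, every piece is ultrahomogeneous.
\end{proof}

\section{\texorpdfstring{Graphs omitting $D$ and $\widetilde{D}$}{Graphs omitting D and Dtilde}}\label{sec:even}

Throughout this section, $G$ is a proper even CUH graph. We name the colors so that $\omega_R \geq \omega_B$. By Lemma~\ref{lemma:traces}, we have $\omega_R \in \{2,\aleph_0\}$ and $\omega_B \in \{1,2,\aleph_0\}$.

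\begin{theorem}\label{theo:even}
If $\alpha_R = \aleph_0$, then $G \cong F_{\omega_R,\omega_B}$. Otherwise, $\omega_R = \aleph_0$, $\omega_B \leq 2$ and $G \cong F^{\alpha_R}_{\aleph_0,\omega_B}$.
\end{theorem}

\begin{lemma}\label{lemma:manyblocks}
Let $S$ be an admissible subset of a finite set $X \subseteq R$. Then infinitely many blue blocks contain a vertex with trace $S$ on $X$.
\end{lemma}

\begin{proof}
For finite $\omega_B$, this follows from Lemma~\ref{lemma:traces}. Otherwise, $\omega_R = \aleph_0$. Let $Z$ be a set of $\ell$ vertices of one red block that is disjoint from $X$. By Lemma~\ref{lemma:traces}, the blue vertices with trace $S$ on $X$ have all $2^\ell$ possible traces on $Z$. Since $G$ is even, the vertices of one blue block have at most two traces on $Z$. So at least $2^{\ell-1}$ blue blocks contain a vertex with trace $S$ on $X$, and $\ell$ is arbitrary.
\end{proof}

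\begin{proof}[Proof of Theorem~\ref{theo:even}]
If $\omega_R = 2$, then $\alpha_R = \aleph_0$ because $R$ is infinite. If $\omega_B = \aleph_0$, then Lemma~\ref{lemma:manyblocks} also holds with the colors interchanged, and again $\alpha_R = \aleph_0$. Hence finite $\alpha_R$ forces $\omega_R = \aleph_0$ and $\omega_B \leq 2$. Let $\mF$ be the class of graphs in $\mF_{\omega_R,\omega_B}$ with at most $\alpha_R$ red blocks. It contains the age of $G$ by Lemma~\ref{lemma:traces}. By Theorem~\ref{theo:fraisse}, it remains to show that every $H \in \mF$ is realized in $G$.
\medskip

We use induction on the number of blue vertices of $H$. If there are none, the claim is clear. Otherwise, let $v$ be a blue vertex of $H$, let $K$ be its block in $H$, and let $X$ be the set of red vertices of $H$. We regard $H-v$ as an induced subgraph of $G$ and look for a vertex $v'$ of $G$ that can take the place of $v$.

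If $K = \{v\}$, we use that the trace of $v$ on $X$ is admissible by~(S). Lemma~\ref{lemma:manyblocks} yields a vertex $v'$ with this trace in a blue block that does not meet $H-v$.

From now on, let $b \in K \setminus \{v\}$. If $\omega_B = 2$, let $v'$ be the blue neighbor of $b$ in $G$. It does not belong to $H-v$, and both $v$ and $v'$ have trace $X \setminus N(b)$ on $X$.

Finally, let $\omega_B = \omega_R = \aleph_0$. Choose a set $X_0 \subseteq X$ with exactly one vertex from each red block of $H$. The graph $H[X_0 \cup K]$ is realized in $G$: we embed $K$ into a blue block and apply Lemma~\ref{lemma:manyblocks}, with the colors interchanged, to place the vertices of $X_0$ in distinct red blocks. By ultrahomogeneity, there is thus a blue vertex $v'$ of $G$ that is adjacent to all of $K \setminus \{v\}$ and has the same trace on $X_0$ as $v$. As $v'$ lies in the block of $b$, it does not belong to $H-v$, and its blue neighbors in $H-v$ are those of $v$. Let $x \in X$, and let $x_0 \in X_0$ lie in the block of $x$. Since $G$ and $H$ are even,
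\[ e(x,v') = e(x,b) + e(x_0,b) + e(x_0,v') = e(x,b) + e(x_0,b) + e(x_0,v) = e(x,v). \]
In each case, $v \mapsto v'$ completes the embedding of $H$.
\end{proof}

\section{Piecewise ultrahomogeneity}\label{sec:piecewise}

It remains to inspect the pieces of the even graphs.

\begin{lemma}\label{lemma:pieces}
Let $G$ be an even CUH graph that is not a blow-up and has an edge inside a color class. Then $G$ is piecewise ultrahomogeneous if and only if $G \cong F_{2,2}$.
\end{lemma}

\begin{proof}
We may assume $\omega_R \geq \omega_B$, so that $\omega_R \geq 2$. Consider the piece on a red block $M$ and a blue block $C$. Every vertex of $C$ splits $M$ by Lemma~\ref{lemma:split}. By evenness, all of them induce the same partition of $M$ into two parts, so the automorphisms of the piece preserve this partition. If $\omega_R \geq 3$, then $M$ contains an edge inside a part and an edge between the parts, and the piece is not ultrahomogeneous. The same conclusion holds for $\omega_R = 2$ and $\omega_B = 1$, where the two red vertices of the piece have different degrees.

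If $\omega_R = \omega_B = 2$, then $G$ is proper because it is infinite, and $G \cong F_{2,2}$ by Theorem~\ref{theo:even}. Each piece of $F_{2,2}$ consists of a red edge and a blue edge joined by a perfect matching, and this graph is ultrahomogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:a}]
If $G$ omits $D$ and $\widetilde{D}$, then it is not piecewise ultrahomogeneous by Lemma~\ref{lemma:pieces}. Otherwise, $\omega_R,\omega_B \geq 2$. If both color classes are cliques, then $G$ is its only piece and hence piecewise ultrahomogeneous. If not, then $G$ is proper. By Theorem~\ref{theo:odd}, it is piecewise ultrahomogeneous and isomorphic to $G_{\alpha_R,\alpha_B}$, which realizes both $D$ and $\widetilde{D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:b}]
Case~(i) holds precisely if $G$ is not proper. The graphs in (ii) and (iii) are the proper graphs constructed in Section~\ref{sec:fraisse}. By Theorems~\ref{theo:odd} and~\ref{theo:even}, every proper CUH graph is one of them, up to interchanging the colors. Theorem~\ref{theo:odd} and Lemma~\ref{lemma:pieces} show that those in (ii) are piecewise ultrahomogeneous and those in (iii) are not. In particular, the three cases exclude each other.
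\end{proof}

\begin{Remark}\label{rem:nonbasic}
If a color class is a single clique, then the wording of~\cite[Theorems~1 and~2]{BRE23} has to be adjusted in three places.
\begin{enumerate}[(i)]
\item The graph $F^1_{\aleph_0,2}$ has to be listed. It arises from $F_{2,1}$ by complementing the blue color class and interchanging the colors, so it is covered by the reduction to basic graphs in~\cite{BRE23}.
\item A graph as in Theorem~\ref{theo:b}(i) is trivially piecewise ultrahomogeneous if both color classes are independent sets, as they are in the basic case, or if both are cliques. The graph $F^1_{\aleph_0,1}$ shows that this can fail otherwise.
\item Two infinite cliques joined by a perfect matching form a piecewise ultrahomogeneous graph that realizes $\widetilde{D}$ but omits $D$. So the exception in the last sentence of Theorem~\ref{theo:a} is necessary.
\end{enumerate}
\end{Remark}

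\section{Conclusion}\label{sec:conclusion}

We have obtained the classification of Brenner and Heinrich from the traces of single vertices and one parity equation. The graphs in Theorem~\ref{theo:b}(i), which our argument never needs to examine, become bipartite after complementing color classes. Their cross edges are therefore known: there are none, or all are present, or they form a perfect matching, the complement of one, or the generic bipartite graph \cite{GOL96,JEN12}.
\medskip

The proofs of Lemmas~\ref{lemma:split} and~\ref{lemma:key} also apply to finite graphs. For a finite graph with $\alpha_R,\omega_R \geq 2$ that is not a blow-up, the count of common neighbors in the proof of Lemma~\ref{lemma:traces} gives $\alpha_R = \omega_R = 2$ and exactly one blue vertex for each of the four transversals. This leaves only the $2$-colored Wagner graph found in~\cite{HEI20}. Moreover, these two lemmas make no use of the structure of the blue color class. They may therefore help to shorten the treatment in~\cite{ROS11} of the case in which this class is a Rado graph or a Henson graph.

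\end{document}
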